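\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{xspace}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}
\newtheorem{proposition}{Proposition}

\newcommand{\Oh}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\DC}{\textsc{Disk Connection}\xspace}
\newcommand{\FDC}{\textsc{Free Disk Connection}\xspace}
\newcommand{\KS}{\textsc{$k$-Sum}\xspace}

\title{Connecting Equal Disks by Moving Few of Them}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Making a family of equal disks connected by moving them as little as possible is a basic movement minimization problem. Given $n$ unit disks, an integer $k$ and a budget $B$, we ask whether moving at most $k$ disks by a total distance of at most $B$ can make their intersection graph connected. Hanaka, Honorato-Droguett, Ono, Wolf, and Wolff asked whether this problem is fixed-parameter tractable in the number of moved disks.

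We answer the question in the negative. The problem is W[1]-hard, and its $n^{\Oh(k)}$-time algorithm has an asymptotically optimal exponent under the Exponential Time Hypothesis. The reduction also gives the NP-hardness that these authors conjectured. We then show that the hardness is caused by the budget. If the $k$ disks may travel arbitrarily far, the problem is solvable in time $f(k)\cdot n^{\Oh(1)}$, with no assumption on how densely the disks overlap.
\end{abstract}

\section{Introduction}\label{sec:intro}

A wireless network of identical devices is commonly modeled by equal disks in the plane, two devices being in contact when their disks intersect. If the devices are mobile, a disconnected network can be repaired by moving some of them. Demaine et al.~\cite{DemaineHMSOZ09} began a systematic study of such problems, with three measures of effort: the longest move, the total distance traveled, and the number of objects that move.

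We study repairs that disturb only a few devices. Throughout, a \emph{unit disk} is a closed disk of diameter one, and we identify it with its center. For a finite family $P$ of points, $G(P)$ is the graph on $P$ in which two points are adjacent when their distance is at most one. A \emph{movement} is a map $m\colon P\to\mathbb{R}^2$. Its \emph{size} is the number of points $p$ with $m(p)\neq 0$, and its \emph{cost} is $\sum_{p\in P}|m(p)|$, where $|\cdot|$ is the Euclidean norm. It is \emph{connecting} if the graph of the points $p+m(p)$ is connected. Disks may overlap or coincide after the movement.

\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\DC\\[3pt]
\begin{tabular}{@{}lp{0.84\textwidth}@{}}
\emph{Input:} & A set $P$ of $n$ points in the plane, an integer $k\geq0$, and a number $B\geq 0$.\\
\emph{Task:} & Decide whether $P$ has a connecting movement of size at most $k$ and cost at most $B$.
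\end{tabular}
\end{minipage}}
\end{center}

We call the variant with no bound on the cost \FDC.

\paragraph{Related Work on Movement Problems.}
Anari et al.~\cite{AnariFGS16} gave an $\Oh(n)$-approximation for the least cost of a connecting movement. Hanaka et al.~\cite{HanakaHOWW26} study the same objective as the geometric graph edit distance to connectivity. They prove NP-hardness when the disks carry one of two weights, and conjecture that the unweighted problem is NP-hard too. They also ask whether the unweighted problem is fixed-parameter tractable in the number of disks moved.

Parameterized algorithms are known for several neighboring problems. Demaine, Hajiaghayi, and Marx~\cite{DemaineHM14} consider pebbles moving in a graph, with the number of (main) pebbles as the parameter. Fomin et al.\ consider moving a few disks to make all disks disjoint~\cite{FominGISZ23}, and rescaling a few disks to obtain properties such as connectivity~\cite{FominGISZ25}. The closest positive result is due to Bandyapadhyay et al.~\cite{BandyapadhyayLLSX24}, who decide in fixed-parameter time whether $G(P)$ can be connected by \emph{adding} $k$ points. In our problem each new point has to be taken from somewhere, and taking it may disconnect another part of the graph.

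\paragraph{Our Results.}
Our first theorem answers the question of Hanaka et al.\ We write $|I|$ for the bit length of an instance.

\begin{theorem}\label{thm:hard}
\DC with rational input is W[1]-hard parameterized by $k$. Unless the Exponential Time Hypothesis fails, it cannot be solved in time $f(k)\cdot|I|^{o(k)}$ for any computable $f$. Both claims hold under the promise that no-instances have no connecting movement of cost at most $B$ of any size.
\end{theorem}

Exhaustive search takes time $n^{\Oh(k)}$ (Observation~\ref{obs:xp}), so the exponent is tight up to a constant factor. The reduction also shows NP-hardness when $G(P)$ has maximum degree one (Corollary~\ref{cor:np}).

The second theorem shows that the problem becomes tractable when distance is free. Our algorithms work on the real RAM.

\begin{theorem}\label{thm:fpt}
\FDC is solvable in time $f(k)\cdot n^{\Oh(1)}$ for a computable function $f$.
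\end{theorem}

\section{Preliminaries}\label{sec:prelim}

\paragraph{Disks and graphs.}
We write $\ip{u}{v}$ for the inner product. Two points within distance one of a point $y$ are adjacent if they subtend an angle of at most $\pi/3$ at $y$. This gives the following standard fact.

\begin{observation}\label{obs:five}
For every finite set $Q$ and every point $y$, at most five components of $G(Q)$ contain a point within distance one of $y$.
\end{observation}

\paragraph{Parameterized Complexity.}
See~\cite{CyganFKLMPPS15} for the classes FPT and W[1] and for the Exponential Time Hypothesis (ETH). In \KS we are given nonempty sets $A_1,\dots,A_k$ of integers written in binary, and we ask for $a_i\in A_i$ with $a_1+\dots+a_k=0$.

\begin{proposition}[\cite{DowneyF95,PatrascuW10}]\label{prop:ksum}
\KS is W[1]-hard parameterized by $k$. Under ETH it cannot be solved in time $f(k)\cdot|I|^{o(k)}$ for any computable $f$.
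\end{proposition}

\paragraph{Systems of Polynomial Inequalities.}
We test whether a few points can be placed as required by the following result.

\begin{proposition}[{\cite[Theorem 13.13]{BasuPR06}}]\label{prop:poly}
Consider a Boolean combination of sign conditions on $s$ polynomials of degree at most two in $\ell$ real variables. Its satisfiability can be decided with $s^{\ell+1}2^{\Oh(\ell)}$ arithmetic operations and evaluations of the Boolean formula.
\end{proposition}

\begin{observation}\label{obs:xp}
\DC is solvable in time $n^{\Oh(k)}$ for $k\ge1$.
\end{observation}

\begin{proof}
Assume $k\le n$ and guess the set $X$ of moved points. Guess a spanning forest of the graph on their new positions. For each moved point, guess one neighbor in every component of $G(P\setminus X)$ that it will touch; by Observation~\ref{obs:five} there are at most five. This makes $n^{\Oh(k)}$ guesses. Keep those in which the guessed edges, together with $G(P\setminus X)$, form a connected graph. Test each by Proposition~\ref{prop:poly}, using two coordinates and one bound on the distance traveled for each moved point.
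\end{proof}

\section{Hardness of \DC}\label{sec:hard}

This section proves Theorem~\ref{thm:hard}.

\paragraph{Proof of Theorem~\ref{thm:hard}: Overview.}
We reduce from \KS. Take a zigzag with edges of length one. Just outside its $i$-th inner corner, place a tiny horizontal row of points, one for each number in $A_i$. Consecutive rows are slightly too far apart to be adjacent. The cheapest repair pulls one point of each row inward, closing two gaps at once.

Ideally all these moves are vertical. The horizontal offsets of the chosen points are then passed along the taut zigzag and add up, so the zigzag fits between its two ends only if the chosen numbers sum to zero. Otherwise some additional movement is needed, and we choose the scales so that this exceeds the budget.

Cabello and Colin de Verdi\`ere~\cite{CabelloC20} also add up numbers along a chain of nearly tangent disks, in a reduction for a problem in which disks shrink. Our lower bound uses the familiar device from rigidity theory of assigning tensions to edges.

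\paragraph{Proof of Theorem~\ref{thm:hard}: Constructing the zigzag.}
Let $A_1,\dots,A_k$ be an instance of \KS with $k\geq1$, and let $M=\max\{1,\max_{i,\,a\in A_i}|a|\}$. Put
\[
h=\frac{1}{100k^2M^2},\qquad \eps=h^2,\qquad \eta=9\eps^2M^2,\qquad B=k(h+\eta).
\]
These values satisfy
\begin{equation}\label{eq:scales}
\eta\leq \frac{\eps M}{4},\qquad k^2\eps M\leq \frac{h}{100},\qquad B\leq 2kh\leq\frac1{50}.
\end{equation}
Write $\sigma_i=(-1)^i$. The corners of the zigzag and its edge vectors are
\[
z_i=\Big(\frac{3i}{5},\frac{2\sigma_i}{5}\Big)\quad(0\le i\le k+1),\qquad
e_i=z_{i+1}-z_i=\Big(\frac35,-\frac{4\sigma_i}{5}\Big)\quad(0\le i\le k).
\]
Each $e_i$ is a unit vector. For real $\alpha,\beta$ and $1\le i\le k$ we have
\begin{equation}\label{eq:force}
\alpha e_{i-1}-\beta e_i=\Big(\frac35(\alpha-\beta),\ \frac45\sigma_i(\alpha+\beta)\Big).
\end{equation}
The \emph{rows} are $P_0=\{z_0\}$, $P_{k+1}=\{z_{k+1}\}$, and
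\[
P_i=\{z_i+\sigma_i(\eps a,h): a\in A_i\}\qquad(1\le i\le k).
\]
Let $P$ be their union. The output instance is $(P,k,B)$.

\begin{lemma}\label{lem:yes}
If there are $a_i\in A_i$ with $\sum_i a_i=0$, then $P$ has a connecting movement of size $k$ and cost $B$.
\end{lemma}

\begin{proof}
Let $x_i=\sigma_i\eps a_i$ for $1\le i\le k$, and let $x_0=x_{k+1}=0$. Define $y_0=0$ and $y_{i+1}=y_i+\frac34\sigma_i(x_{i+1}-x_i)$. Then
\[
y_{k+1}=\frac34\sum_{i=1}^k(\sigma_{i-1}-\sigma_i)x_i=-\frac32\,\eps\sum_{i=1}^k a_i=0 .
\]
The vectors $d_i=(x_i,y_i)$ therefore satisfy $d_0=d_{k+1}=0$. By construction,
\[
\ip{e_i}{d_{i+1}-d_i}=0,\qquad |d_{i+1}-d_i|\leq\tfrac52\eps M,\qquad |y_i|\leq\tfrac32k\eps M\leq h .
\]
Summing the first identity over $0\le i\le k$ and applying~\eqref{eq:force} gives $\sum_{i=1}^k\sigma_iy_i=0$.

For $1\le i\le k$, move the point $z_i+(x_i,\sigma_ih)$ of $P_i$ to $q_i=z_i+d_i-(0,\sigma_i\eta)$. This is a vertical move of length $h-\sigma_iy_i+\eta$, so the total cost is $B$.

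Let $q_0=z_0$ and $q_{k+1}=z_{k+1}$, and write $q_{i+1}-q_i=e_i+\Delta_i$. Each of the indices $i$ and $i+1$ that lies in $\{1,\dots,k\}$ contributes $-\frac45\eta$ to $\ip{e_i}{\Delta_i}$, and at least one does. Also $|\Delta_i|\leq\frac52\eps M+2\eta\leq3\eps M$. Hence
\[
|q_{i+1}-q_i|^2\leq1-\tfrac85\eta+9\eps^2M^2<1 .
\]
Thus $q_0,\dots,q_{k+1}$ is a path. Every unmoved point of $P_i$ is within distance $2\eps M+2h+\eta<1$ of $q_i$, so the movement is connecting.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}: Bounding the cost from below.}
Now let $m$ be a connecting movement of cost at most $B$ and of arbitrary size. If $|i-j|\geq2$, then after the movement the horizontal distance between a point of $P_i$ and a point of $P_j$ is at least $\frac65-2\eps M-B>1$. So for each $0\le i\le k$, connectivity requires points $r_i\in P_i$ and $l_{i+1}\in P_{i+1}$ that become adjacent. Fix such points.

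For $p\in P_i$, let $o(p)=p-z_i$. Given \emph{tensions} $t_0,\dots,t_k\in[0,1]$, define the \emph{force} $F(p)$ on $p\in P_i$ as the sum of two terms: $t_{i-1}e_{i-1}$ if $p=l_i$, and $-t_ie_i$ if $p=r_i$. A term whose condition fails is zero. In particular, $|F(p)|\le1$ unless $p=l_i=r_i$.

\begin{lemma}\label{lem:tension}
For all tensions, $\sum_{p\in P}\ip{F(p)}{o(p)}\leq B\cdot\max_{p\in P}|F(p)|$.
\end{lemma}

\begin{proof}
Since $e_i$ is a unit vector and $r_i$, $l_{i+1}$ become adjacent,
\[
\ip{e_i}{l_{i+1}+m(l_{i+1})-r_i-m(r_i)}\leq1=\ip{e_i}{z_{i+1}-z_i}.
\]
Subtract the right side, multiply by $t_i$, and sum over $i$. This gives $\sum_p\ip{F(p)}{o(p)+m(p)}\leq0$. The claim follows from $-\ip{F(p)}{m(p)}\le|F(p)|\,|m(p)|$.
\end{proof}

We apply the lemma twice. The first application shows that each row uses the same point for both of its connections.

\begin{lemma}\label{lem:same}
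For every $1\le j\le k$ we have $l_j=r_j$.
\end{lemma}

\begin{proof}
Suppose $l_j\neq r_j$. Set $t_i=\frac58+\frac{\sigma_i\sigma_{j-1}}{6k}$ for $i<j$, and $t_i=\frac58$ for $i\geq j$. For $1\le i\le k$ with $i\neq j$ we have $t_{i-1}+t_i=\frac54$ and $|t_{i-1}-t_i|\leq\frac1{3k}$. As $l_j\ne r_j$, equation~\eqref{eq:force} yields, for every $p$,
\[
|F(p)|\leq\sqrt{1+\frac1{25k^2}}\leq1+\frac1{50k^2}.
\]
We have $t_{j-1}+t_j=\frac54+\frac1{6k}$. The vertical coordinates therefore contribute
\[
\frac45h\sum_{i=1}^k(t_{i-1}+t_i)=kh+\frac{2h}{15k}
\]
to $\sum_p\ip{F(p)}{o(p)}$. The horizontal coordinates contribute at least $-2k\eps M$. By Lemma~\ref{lem:tension} and~\eqref{eq:scales},
\[
kh+\frac{2h}{15k}-2k\eps M\leq B\Big(1+\frac1{50k^2}\Big)\leq kh+k\eta+\frac{h}{25k}.
\]
Hence $\frac{7h}{75k}\leq 2k\eps M+k\eta\le 3k\eps M\leq\frac{3h}{100k}$, which is false.
\end{proof}

So for $1\le i\le k$ there is $a_i\in A_i$ with $l_i=r_i=z_i+\sigma_i(\eps a_i,h)$.

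\begin{lemma}\label{lem:zero}
These numbers satisfy $\sum_{i=1}^k a_i=0$.
\end{lemma}

\begin{proof}
Suppose that $s=\sum_ia_i$ is nonzero, so $|s|\ge1$. Put $g=\eps/(kh)\leq\frac1{100}$ and $t_i=\frac58-\frac56\sigma_i\,g\operatorname{sgn}(s)$. By~\eqref{eq:force}, $F(l_i)=\sigma_i(g\operatorname{sgn}(s),1)$ for $1\le i\le k$. All other forces have norm at most one. Since $o(z_0)=o(z_{k+1})=0$, Lemma~\ref{lem:tension} gives
\[
B\sqrt{1+g^2}\geq kh+g\eps|s|\geq kh(1+g^2).
\]
Thus $B^2\geq k^2h^2(1+g^2)=k^2h^2+\eps^2$. On the other hand,
\[
B^2=k^2h^2+k^2\eta(2h+\eta)\leq k^2h^2+3k^2h\eta=k^2h^2+\tfrac{27}{100}\eps^2,
\]
a contradiction.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:hard}: The final step.}
If the \KS instance has a solution, then $(P,k,B)$ is a yes-instance by Lemma~\ref{lem:yes}. If it has none, then by Lemmas~\ref{lem:same} and~\ref{lem:zero} every connecting movement costs more than $B$, whatever its size. The instance has $2+\sum_i|A_i|$ points, all its numbers are rationals with $\Oh(\log(2kM))$ bits, and it is computed in polynomial time. The parameter is unchanged, so Theorem~\ref{thm:hard} follows from Proposition~\ref{prop:ksum}. \qed

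\begin{corollary}\label{cor:np}
It is NP-hard to decide whether a set $P$ of rational points has a connecting movement of cost at most $B$, even if $G(P)$ has maximum degree one.
\end{corollary}

\begin{proof}
Given an instance $b_1,\dots,b_k$ of \textsc{Partition}, apply the reduction to $A_i=\{b_i,-b_i\}$. Each row has at most two points. Points of different rows are not adjacent: we have seen this for nonconsecutive rows, and for $p\in P_i$ and $q\in P_{i+1}$ we have $\ip{e_i}{q-p}\geq1+\frac45h-2\eps M>1$.
\end{proof}

The hardness persists if the parameter is instead the size of a cheapest connecting movement. By Lemma~\ref{lem:same}, a connecting movement of cost at most $B$ stays connecting when we cancel the moves of all points other than $z_0,l_1,\dots,l_k,z_{k+1}$. So in a yes-instance every cheapest movement has size at most $k+2$. An algorithm for that parameter could be stopped after the time allowed for $k+2$, and would then decide our instances.

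\section{An FPT algorithm for \FDC}\label{sec:fpt}

This section proves Theorem~\ref{thm:fpt}. We write $G=G(P)$ and assume $1\le k<n$, since the other cases are trivial. A \emph{solution} is a pair $(X,Y)$ with $X\subseteq P$ and $Y\subseteq\mathbb{R}^2$ such that $|Y|\leq|X|\leq k$ and $G((P\setminus X)\cup Y)$ is connected. An instance is a yes-instance exactly when it has a solution, because surplus points of $X$ can be placed on top of an unmoved point.

\paragraph{Proof of Theorem~\ref{thm:fpt}: Overview.}
If some component of $G$ has a spanning tree with many leaves, those leaves are a supply of spare disks. The problem then reduces to connecting a point set by adding points. Otherwise $G$ consists of a bounded number of long paths, and removing a disk may cut a path that must be reconnected elsewhere.

In the second case the points are spread thinly, so we can list everything that a connected group of new points could join. What remains is to choose a few such groups and a few points to remove. Whether a choice works depends only on the order of the chosen places along the paths, and this is a first-order property. Planarity implies that the resulting ordered structure has bounded twin-width, which allows us to test the property.

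\paragraph{Proof of Theorem~\ref{thm:fpt}: Spare disks.}
We first bound the number of components.

\begin{lemma}\label{lem:components}
If there is a solution, then $G$ has at most $6k$ components.
\end{lemma}

\begin{proof}
Let $(X,Y)$ be a solution. At most $k$ components are contained in $X$. If two or more components meet $P\setminus X$, each of them has a point within distance one of $Y$. By Observation~\ref{obs:five}, there are then at most $5k$ of them.
\end{proof}

\begin{definition}[{\bf Rich and Thin Instances}]
Suppose that $G$ has at most $6k$ components. The instance is \emph{rich} if some component has at least $8k$ vertices of degree other than two, and \emph{thin} otherwise.
\end{definition}

For rich instances we use two known results. The first extends a theorem of Kleitman and West~\cite{KleitmanW91}.

\begin{proposition}[\cite{BankevichK12}]\label{prop:leaves}
A connected graph with $s\ge2$ vertices of degree other than two has a spanning tree with at least $s/4$ leaves.
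\end{proposition}

\begin{proposition}[\cite{BandyapadhyayLLSX24}]\label{prop:steiner}
Given a set $Q$ of at most $n$ points, one can decide in time $k^{\Oh(k)}n^{\Oh(1)}$ whether $G(Q\cup Y)$ is connected for some set $Y$ of at most $k$ points.
\end{proposition}

\begin{lemma}\label{lem:rich}
Rich instances can be solved in time $k^{\Oh(k)}n^{\Oh(1)}$.
\end{lemma}

\begin{proof}
We claim that a solution exists if and only if there are a union $U$ of components of $G$ and a point set $Y$ such that $|U|\le k$, $|Y|\leq k$, and $G((P\setminus U)\cup Y)$ is connected. There are at most $2^{6k}$ choices of $U$, so the lemma then follows from Proposition~\ref{prop:steiner}.

Given a solution $(X,Y)$, let $U$ be the union of the components contained in $X$. Every point of $X\setminus U$ is joined in $G-U$ to a point of $P\setminus X$. Hence $G((P\setminus U)\cup Y)$ is connected.

Conversely, take such $U$ and $Y$; we may assume that $Y$ is disjoint from $P\setminus U$. Let $C$ be a component with at least $8k$ vertices of degree other than two. It has more than $k$ vertices, so it is disjoint from $U$. For every $y\in Y$ with a neighbor in $C$, mark one such neighbor. By Proposition~\ref{prop:leaves}, $C$ has a spanning tree with at least $2k$ leaves. Let $L$ consist of $k-|U|$ unmarked leaves. Then $C-L$ is connected and is adjacent to the same points of $Y$ as $C$. All edges leaving $C$ end in $Y$, so deleting $L$ keeps the graph connected. Thus $(U\cup L,Y)$ is a solution.
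\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fpt}: Links.}
From now on the instance is thin. Put $b=8k(8k+8)^2$.

\begin{observation}\label{obs:sparse}
Every closed disk of radius $2k+2$ contains at most $b$ points of $P$.
\end{observation}

\begin{proof}
The points in a square of side $1/2$ form a clique. If there are four or more, they all have degree at least three and lie in one component, so there are fewer than $8k$. The disk is covered by $(8k+8)^2$ such squares.
\end{proof}

\begin{definition}[{\bf Links}]
Let $1\le c\le k$. A nonempty set $N\subseteq P$ is a \emph{$c$-link} if there is a set $Y$ of at most $c$ points such that $G(Y)$ is connected and every point of $N$ is within distance one of $Y$.
\end{definition}

A link has diameter at most $k+1$, and hence at most $b$ points. To test whether $N$ is a $c$-link, we ask for points $y_1,\dots,y_c$ such that each $y_i$ with $i>1$ is within distance one of an earlier point, and each point of $N$ is within distance one of some $y_i$. By Proposition~\ref{prop:poly}, this takes time depending on $k$ only. Reducing the placement of new disks to small polynomial systems over their surroundings follows Fomin et al.~\cite{FominGISZ22}.

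\begin{lemma}\label{lem:links}
A solution exists if and only if there are a set $X\subseteq P$ and $c_j$-links $N_j\subseteq P\setminus X$, for $j=1,\dots,q$ with $q\ge0$, such that
\begin{enumerate}
\item[(i)] $c_1+\dots+c_q\leq|X|\leq k$, and
\item[(ii)] the graph $G'$ obtained from $G-X$ by making each $N_j$ a clique is connected.
\end{enumerate}
\end{lemma}

\begin{proof}
Given a solution $(X,Y)$ with $Y$ disjoint from $P\setminus X$, let $Y_1,\dots,Y_q$ be the components of $G(Y)$. Put $c_j=|Y_j|$, and let $N_j$ be the set of neighbors of $Y_j$ in $P\setminus X$. Since $P\setminus X\neq\emptyset$, each $N_j$ is nonempty. Any passage of a path through $Y_j$ can be replaced by an edge within $N_j$, so $G'$ is connected.

Conversely, let $Y$ be the union of sets witnessing the links. Each witness is connected and adjacent to every point of its link, so $(X,Y)$ is a solution.
\end{proof}

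\paragraph{Proof of Theorem~\ref{thm:fpt}: The ordered structure.}
Let $S$ consist of all vertices of degree other than two, together with one vertex of each component that is a cycle. Then $|S|\leq48k^2$, and $G-S$ is a disjoint union of paths, which we call \emph{threads}. Let $K$ consist of $S$ and its neighbors, so $|K|\leq48k^2b$. Both ends of every thread belong to $K$.

Order $P$ by listing $S$ first and then the threads one after another, each from one end to the other. This order $<$ has the following property.

\begin{observation}\label{obs:order}
A vertex outside $K$ has exactly two neighbors in $G$: its predecessor and its successor in $<$. Moreover, $G-K$ has no triangle.
\end{observation}

By Observation~\ref{obs:sparse}, we can greedily color $P$ with $b$ colors so that points within distance $2k+2$ get different colors. For a point $v\in P$ and a set $\Gamma$ of colors, let $N(v,\Gamma)$ be the set of points of $P$ within distance $k+1$ of $v$ whose color is in $\Gamma$. The points within distance $k+1$ of $v$ have distinct colors. So every link $N$ equals $N(v,\Gamma)$, where $v$ is any of its points and $\Gamma$ is its set of colors.

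\begin{definition}[{\bf The Structure $\mathcal{A}$}]
The universe of $\mathcal{A}$ is $P$. Its binary relations are the order $<$, the edge relation of $G$, and the relation $H$ of being distinct and within distance $k+1$. Its unary relations are $K$, the color classes, and, for all $1\le c\le k$ and all $\Gamma$, the set
\[
L_{c,\Gamma}=\{v\in P: N(v,\Gamma)\text{ is a $c$-link}\}.
\]
\end{definition}

The signature depends only on $k$, and $\mathcal{A}$ can be built in time $f_1(k)\cdot n^{\Oh(1)}$ for a computable $f_1$.

\begin{lemma}\label{lem:formula}
There is a first-order sentence $\varphi_k$, computable from $k$, such that $\mathcal{A}\models\varphi_k$ if and only if a solution exists.
\end{lemma}

\begin{proof}
We express the condition of Lemma~\ref{lem:links}. Take a disjunction over the size of $X$, over $q$, and over $c_1,\Gamma_1,\dots,c_q,\Gamma_q$ satisfying (i). Quantify existentially over the distinct elements of $X$ and over points $v_j\in L_{c_j,\Gamma_j}$. Membership in $N_j=N(v_j,\Gamma_j)$ is definable from $H$ and the colors, so we can require $N_j\cap X=\emptyset$.

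It remains to express (ii). Call a pair $u,v\notin X$ a \emph{step} if one of the following holds:
\begin{itemize}
\item $u=v$, or $u$ and $v$ are adjacent in $G'$;
\item the set of points strictly between $u$ and $v$ in $<$ is nonempty and disjoint from $K\cup X$.
\end{itemize}
This is a first-order condition. By Observation~\ref{obs:order}, the two ends of a step lie in the same component of $G'$.

Conversely, cut any simple path of $G'$ at its vertices in $K\cup N_1\cup\dots\cup N_q$. There are at most $D=48k^2b+kb+1$ pieces. A piece with internal vertices uses only edges of $G$, and its internal vertices are outside $K$. By Observation~\ref{obs:order}, it is an interval of $<$. So the ends of every piece form a step. Therefore $G'$ is connected if and only if any two points outside $X$ are joined by $D$ steps, which is first-order expressible.
\end{proof}

Consider the matrix of $\mathcal{A}$ with rows and columns ordered by $<$. Its entry $(u,v)$ records the binary relations that hold on $(u,v)$ and $(v,u)$, and, if $u=v$, the unary relations that hold on $u$. A \emph{$t$-grid} is a partition of the rows into $t$ intervals and of the columns into $t$ intervals such that none of the $t^2$ blocks is constant.

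A matrix with no $t$-grid has no $t$-mixed minor in the sense of~\cite{BonnetKTW22}. The grid minor theorem for twin-width and first-order model checking on structures of bounded twin-width therefore give the following.

\begin{proposition}[\cite{BonnetKTW22,BonnetGOSTT24}]\label{prop:tww}
Let $\mathcal{A}$ be a linearly ordered $n$-element structure with unary and binary relations whose matrix has no $t$-grid. A first-order sentence $\varphi$ can be evaluated on $\mathcal{A}$ in time $f_2\cdot n^{\Oh(1)}$, where $f_2$ is a computable function of $t$, $\varphi$ and the signature.
\end{proposition}

\begin{lemma}\label{lem:grid}
Let $r=79b^2$ and $t=r+48k^2b$. The matrix of $\mathcal{A}$ has no $2t$-grid.
\end{lemma}

\begin{proof}
Suppose it has one. Either the first $t$ row intervals all precede the last $t$ column intervals, or the first $t$ column intervals all precede the last $t$ row intervals. In both cases we obtain two families of $t$ intervals, with all $2t$ intervals pairwise disjoint. The order is constant on the blocks between the two families, and these blocks avoid the diagonal. Since every edge of $G$ is in $H$, each such block contains a pair in $H$.

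Discard the intervals that meet $K$. We can still keep intervals $I_1,\dots,I_r$ from one family and $J_1,\dots,J_r$ from the other. By Observation~\ref{obs:order}, each is a path of $G-K$. Drawing its edges as segments gives a \emph{curve}, possibly a single point.

These curves are pairwise disjoint. A vertex of one curve lying on an edge of another would form a triangle with the ends of that edge. Suppose instead that edges $uu'$ and $vv'$ of different curves meet in a point $p$, and let $u$ be the endpoint closest to $p$. Then $|u-v|\leq|u-p|+|p-v|\leq|v'-p|+|p-v|\leq1$, and likewise $|u-v'|\leq1$. Again there is a triangle in $G-K$, contrary to Observation~\ref{obs:order}.

For all $i,j$, fix a segment $s_{ij}$ of length at most $k+1$ from a point of $I_i$ to a point of $J_j$. If another of these segments, or an edge or vertex of a curve, meets $s_{ij}$, then its endpoints lie within distance $2k+2$ of a fixed end of $s_{ij}$. By Observation~\ref{obs:sparse}, $s_{ij}$ meets at most $b$ curves and at most $b^2$ of the segments.

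Choose $i_1,i_2,i_3,j_1,j_2,j_3\in\{1,\dots,r\}$ independently and uniformly. This selects six curves and nine segments. There are three kinds of bad events.
\begin{itemize}
\item Two of the indices $i_1,i_2,i_3$, or two of $j_1,j_2,j_3$, coincide. This has probability at most $6/r$.
\item One of the nine segments meets one of the four selected curves other than its own two. For a fixed such pair, the index of the curve is independent of the segment. So this has probability at most $36b/r$.
\item Two of the nine segments meet. For a fixed pair, the second has an index independent of the first, and at most $b^2$ values of that index allow an intersection. So this has probability at most $36b^2/r$.
\end{itemize}
The total is at most $78b^2/r<1$, so some choice avoids all bad events. It gives six disjoint curves and nine disjoint segments, each meeting exactly the two selected curves that it joins. Their union is a plane graph with a $K_{3,3}$ minor, a contradiction.
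\end{proof}

\paragraph{Proof of Theorem~\ref{thm:fpt}: Putting it all together.}
The algorithm builds $G$ and rejects if there are more than $6k$ components, which is correct by Lemma~\ref{lem:components}. A rich instance is solved by Lemma~\ref{lem:rich}. For a thin instance, the algorithm builds $\mathcal{A}$ and evaluates $\varphi_k$ on it. The answer is correct by Lemma~\ref{lem:formula}. By Lemma~\ref{lem:grid}, Proposition~\ref{prop:tww} applies with parameters that are computable functions of $k$. The total time is $f(k)\cdot n^{\Oh(1)}$. \qed

\section{Conclusion and open questions}\label{sec:conclusion}

Theorems~\ref{thm:hard} and~\ref{thm:fpt} separate two ways of repairing a network by moving $k$ of its disks. Deciding whether a repair exists is fixed-parameter tractable, while finding the cheapest one is W[1]-hard.

In our hard instances, the costs to be distinguished differ by a tiny relative amount. This leaves open whether the least cost can be approximated within $1+\eps$ in time $f(k,\eps)\cdot n^{\Oh(1)}$. The W[1]-hardness proof also uses large cliques, and we do not know the complexity when the maximum degree of $G(P)$ is an additional parameter.

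Finally, the function $f$ in Theorem~\ref{thm:fpt} comes from first-order model checking and is very large. Can \FDC be solved in time $k^{\Oh(k)}n^{\Oh(1)}$, matching the bound of Proposition~\ref{prop:steiner} for adding points?

\end{document}
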